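\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}
\newtheorem*{mainthm}{Theorem}

\begin{document}
\title{Bellaterra automata and free products\\ of groups of order 2: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Savchuk and Vorobets on
automata that generate free products of groups of order 2. It applies
to every automaton of the Bellaterra family that acts nontrivially,
and so also proves the conjecture stated in their paper.
\end{abstract}

\section*{Introduction}

The states of a finite invertible automaton act on the rooted tree of
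words over its alphabet, and the group they generate is called an
automaton group. It can be hard to show that such a group has only the
obvious relations. The first automata proved to generate nonabelian
free groups are due to Glasner and Mozes~\cite{GM}. For the 3-state
automaton introduced by Aleshin~\cite{Ale} in 1983, freeness was
established more than twenty years later by M.~Vorobets and
Y.~Vorobets~\cite{VV07}.

This paper concerns free products of copies of the group $C_2$ of
order 2. Let $X=\{0,1\}$ and $\Sym(X)=\{1,\sigma\}$. Given $n\geq3$ and
$\sigma_0,\ldots,\sigma_{n-3}\in\Sym(X)$, let $\B$ be the automaton
with the $n$ states $a,b,c=q_0,q_1,\ldots,q_{n-3}$ and the wreath
recursion
\begin{equation}
\label{eqn_family}
\begin{array}{lcl}
a&=&(c,b),\\
b&=&(b,c),\\
q_i&=&(q_{i+1},q_{i+1})\sigma_i,\qquad 0\leq i<n-3,\\
q_{n-3}&=&(a,a)\sigma_{n-3}.
\end{array}
\end{equation}

For $n=3$ and $\sigma_0=\sigma$ this is the Bellaterra automaton, which
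generates $C_2*C_2*C_2$ by a theorem of Muntyan and Savchuk
(see~\cite[Theorem~1.10.2]{Nek} and~\cite{BGK}). The free product of
$n$ copies of $C_2$ was obtained in~\cite{VV10} when $n$ is odd and all
$\sigma_i$ equal $\sigma$, and in~\cite{SVV} when $n$ is even and an
odd number of them do. The main theorem of Savchuk and
Vorobets~\cite{SV} gives the same conclusion whenever $n\geq4$ and
$\sigma_0=\sigma_{n-3}=\sigma$. Their introduction also records the
conjecture that one nontrivial $\sigma_i$ is always enough. We prove
their theorem in this stronger form, of which we know no earlier proof.

\begin{mainthm}
Let $n\geq3$ and suppose that $\sigma_i=\sigma$ for at least one $i$.
Then the states of $\B$ have order $2$, and the group they generate is
the free product of the $n$ corresponding cyclic groups.
\end{mainthm}

The plan is that of Muntyan and Savchuk, which is also followed
in~\cite{SV}: show that the dual group is transitive on the reduced
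words of each length. For $n=3$ a nonempty reduced word has just two
reduced extensions by a letter, so transitivity follows once the
stabilizers of consecutive levels are known to differ. For larger $n$
this is not sufficient. In~\cite{SV} the case $n=4$ is settled by a
parity analysis of the level stabilizers, and the case $n>4$ by
simulating the dual group of the 4-state automaton inside the larger
one.

We replace the stabilizers of levels by the stabilizers of the
prefixes of the single ray $abab\ldots$. An element $\beta$ of the
dual group, used for this purpose in~\cite[Lemma~3.3]{SV}, cyclically
permutes all the reduced extensions of such a prefix that leave the
ray. It remains to move the one extension that stays on the ray, and
this turns out to be possible because $ab$ has infinite order. There
is then no need for the parity analysis, the simulation, or a separate
4-state case.

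The tools are known ones. Letter permutations in the dual group appear
in~\cite{VV07,VV10,SV}. The passage between consecutive stabilizers in
Lemma~\ref{lem_stab} is a version for one ray
of~\cite[Corollary~2.5]{SV}. The link between the order of an element
and the dual orbits of its powers is found in Klimann, Picantin and
Savchuk~\cite{KPS} and in D'Angeli and Rodaro~\cite{DR}. Everything we
use is proved below.

Section~\ref{sec_prelim} fixes the notation. In
Section~\ref{sec_two} we show that $ab$ has infinite order, and in
Section~\ref{sec_all} we deduce the theorem.

\section{Preliminaries}
\label{sec_prelim}

For a finite alphabet $X$ we view the set $X^*$ of finite words as a
rooted tree, whose $m$-th level is $X^m$. The \emph{section} of an
automorphism $g$ of this tree at $v\in X^*$ is the automorphism $g|_v$
determined by $g(vv')=g(v)\,g|_v(v')$. In a product $gh$ the factor $g$
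acts first, so that
\begin{equation}
\label{eqn_sections}
(gh)|_v=g|_v\,h|_{g(v)},\qquad g^{-1}|_{g(v)}=(g|_v)^{-1}.
\end{equation}
The symbol $\circ$ denotes the usual composition, in which the right
factor acts first. For $X=\{0,1\}$ we write $g=(g|_0,g|_1)$ if $g$
fixes the first level and $g=(g|_0,g|_1)\sigma$ otherwise.

\begin{defin}
An \emph{(invertible) automaton} over $X$ consists of a finite set $Q$
of states and, for each $s\in Q$, a permutation $x\mapsto s(x)$ of $X$
and states $s|_x\in Q$, $x\in X$. Each state acts as an automorphism of
$X^*$ by the rule $s(xv)=s(x)\,s|_x(v)$.
\end{defin}

By~\eqref{eqn_sections}, the group generated by the states contains
all sections of its elements. An automorphism with at most $N$
distinct sections is a state of an automaton with at most $N$ states,
namely these sections. Hence, for fixed $X$ and $N$, there are only
finitely many such automorphisms.

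\begin{defin}
Suppose that $\pi_x\colon s\mapsto s|_x$ is a permutation of $Q$ for
every $x\in X$. The \emph{dual automaton} is the automaton over $Q$
whose states $D_x$, $x\in X$, act on $Q^*$ by
\begin{equation}
\label{eqn_dual}
D_x(sw)=s|_x\,D_{s(x)}(w),\qquad s\in Q,\ w\in Q^*.
\end{equation}
The group $\Gamma$ generated by the $D_x$ is the \emph{dual group}.
\end{defin}

For $w\in Q^*$ let $[w]$ be the product of the letters of $w$,
regarded as an automorphism of $X^*$. The following fact is standard
(compare~\cite{VV07,SVV}).

\begin{prop}
\label{prop_orbit}
The sections of $[w]$ are exactly the elements $[w']$ with $w'$ in the
$\Gamma$-orbit of $w$.
\end{prop}

\begin{proof}
Formulas~\eqref{eqn_sections} and~\eqref{eqn_dual} give
$[D_x(w)]=[w]|_x$. So the sections of $[w]$ are represented by the
words obtained from $w$ by repeatedly applying the maps $D_x$. These
words form the whole orbit, because on the finite level containing $w$
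each $D_x^{-1}$ agrees with a positive power of $D_x$.
\end{proof}

\section{Two states generating $C_2*C_2$}
\label{sec_two}

From now on $Q$ is the set of states of the
automaton~\eqref{eqn_family} and $\G$ is the group they generate. We
assume that some $\sigma_i$ is nontrivial, and let $j$ be the least
index with $\sigma_j=\sigma$.

Every state either fixes the first level or has two equal transitions.
Therefore
\begin{equation}
\label{eqn_double}
D_x(ss)=s|_x\,s|_x\qquad\text{for all } s\in Q,\ x\in X.
\end{equation}
Thus all sections of $s^2$ are squares of states. Since these squares
fix the first level, $s^2=1$ in $\G$ for every $s\in Q$.

\begin{prop}
\label{prop_order}
The element $ab$ of $\G$ has infinite order.
\end{prop}

\begin{proof}
Since $ab=(cb,bc)$, it suffices to prove this for $bc=bq_0$. We use
the usual descent by squaring and taking sections. Suppose that $bq_0$
has finite order. Among the pairs $(i,t)$ with $0\leq i\leq j$ and $t$
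conjugate to $q_i$ in $\G$, choose one for which the order of $bt$ is
least and, subject to this, $i$ is greatest.

If $i<j$, then $q_i=(q_{i+1},q_{i+1})$. By~\eqref{eqn_sections} we have
$t=(t_0,t_1)$ with $t_0$ conjugate to $q_{i+1}$. As $bt=(bt_0,ct_1)$,
the order of $bt_0$ divides that of $bt$. The pair $(i+1,t_0)$
contradicts our choice.

If $i=j$, then $t$ is an involution that exchanges $0$ and $1$, so
$t=(h,h^{-1})\sigma$ for some $h\in\G$. Then $bt=(bh,ch^{-1})\sigma$
has even order, and
\[
(bt)^2=(bhch^{-1},\,ch^{-1}bh).
\]
Hence the order of $b\cdot hch^{-1}$ is at most half that of $bt$. The
pair $(0,hch^{-1})$ contradicts our choice.
\end{proof}

For the automata of~\cite{SV} we have $j=0$, and only the second case
occurs.

\section{All states generating the free product of $n$ copies of $C_2$}
\label{sec_all}

Call a word over $Q$ \emph{reduced} if no two adjacent letters are
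equal. Since the squares of the states are trivial, the theorem of the
Introduction amounts to the following statement.

\begin{theorem}
\label{thm_main}
If $w\in Q^*$ is reduced and nonempty, then $[w]\neq1$.
\end{theorem}

The dual group $\Gamma$ of $\B$ is defined, because
\[
\pi_0=(a\ q_0\ \ldots\ q_{n-3}),\qquad
\pi_1=(a\ b\ q_0\ \ldots\ q_{n-3})
\]
are permutations of $Q$. By~\eqref{eqn_dual} and~\eqref{eqn_double},
each $D_x$ sends nonreduced words to nonreduced words. As $D_x$
permutes the finite set $Q^m$, it also permutes the reduced words in
$Q^m$. So $\Gamma$ preserves the set of reduced words.

For a permutation $p$ of $Q$, let $\overline p$ be the map that applies
$p$ to every letter of a word.

\begin{lemma}
\label{lem_elements}
The group $\Gamma$ contains $\tau=\overline{(a\,b)}$. It also contains
an element $\beta$ that cyclically permutes the words
$uq_0,\ldots,uq_{n-3}$ for every $u\in\{a,b\}^*$.
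\end{lemma}

\begin{proof}
For both $x\in X$ we have $\pi_{1-x}=\pi_x\circ(a\,b)=(b\,c)\circ\pi_x$.
Moreover, $s(1-x)=1-s(x)$ for all $s\in Q$, and $a$ and $b$ both act
trivially on $X$. Induction on the length of a word
in~\eqref{eqn_dual} now gives
\[
D_{1-x}=D_x\circ\overline{(a\,b)}=\overline{(b\,c)}\circ D_x .
\]
So $\Gamma$ contains $\overline{(a\,b)}$ and $\overline{(b\,c)}$, and
hence $\overline{(a\,c)}$. Put $\beta=\overline{(a\,c)}\circ D_0$. Since
$a$ and $b$ fix $0$, the map $D_0$ applies $\pi_0$ to every letter of
$uq_i$. Therefore $\beta$ applies to every letter of this word the
permutation $(a\,c)\circ\pi_0=(q_0\ \ldots\ q_{n-3})$.
\end{proof}

For $m\geq0$ let $u_m$ be the prefix of length $m$ of $abab\ldots$, and
let $H_m$ be its stabilizer in $\Gamma$. Clearly $H_{m+1}\leq H_m$.

\begin{lemma}
\label{lem_stab}
For every $m\geq0$ we have $H_{m+1}\neq H_m$.
\end{lemma}

\begin{proof}
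Since $u_{k+1}=a\,\tau(u_k)$, for all $k\geq0$ and $\gamma\in\Gamma$ we
have
\[
\gamma\in H_{k+1}\quad\Longleftrightarrow\quad
\gamma(a)=a\ \text{ and }\ \tau\circ\gamma|_a\circ\tau\in H_k .
\]
Here we use that $\tau$ and the section $\gamma|_a$ belong to $\Gamma$.
Consequently $H_k=H_{k+1}$ implies $H_{k+1}=H_{k+2}$.

Suppose that $H_m=H_{m+1}$. Then $H_m$ fixes every $u_k$, so the orbit
of every $u_k$ has at most $|\Gamma:H_m|\leq n^m$ elements. By
Proposition~\ref{prop_orbit}, each power $(ab)^k=[u_{2k}]$, $k\geq0$,
has at most $n^m$ sections. Only finitely many automorphisms of $X^*$
have this property, which contradicts Proposition~\ref{prop_order}.
\end{proof}

\begin{lemma}
\label{lem_trans}
For every $m\geq1$ the reduced words of length $m$ form one
$\Gamma$-orbit.
\end{lemma}

\begin{proof}
For $m=1$ this holds because $\pi_1$ is an $n$-cycle. Assume it for
some $m\geq1$. Then every reduced word of length $m+1$ can be moved to
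a reduced word beginning with $u_m$, that is, to one of
\[
u_{m+1},\quad u_mq_0,\quad\ldots,\quad u_mq_{n-3}.
\]
By Lemma~\ref{lem_elements} the words $u_mq_i$ lie in one orbit. By
Lemma~\ref{lem_stab} some element of $\Gamma$ fixes $u_m$ and moves
$u_{m+1}$, necessarily to another word of this list. So the whole list
lies in one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $w$ be a reduced word of length $m\geq1$. By Lemma~\ref{lem_trans}
its orbit contains $u_{m-1}q_j$. By Proposition~\ref{prop_orbit}, the
element $[u_{m-1}q_j]$ is a section of $[w]$. This section exchanges
$0$ and $1$, so $[w]\neq1$.
\end{proof}

\end{document}
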